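\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ub}{\overline{\dim}_B}
\newcommand{\Hc}{\mathcal{H}^{\alpha}_{\infty}}
\newcommand{\Ca}{C_1^{\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Generic H\"older level sets on compact sets]{Upper box dimension of generic H\"older level sets on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buczolich and Maga proved that on a connected self-similar set of dimension $s>1$ with
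finitely many directions, almost every level set of the generic 1-H\"older-$\alpha$
function has upper box dimension $s-\alpha$. For $0<\alpha<1$ we give an exact formula
valid on every compact subset of $\R^p$. On any self-similar set it leads to a
dichotomy: either the generic function is injective, or almost every non-empty level set
has upper box and packing dimension $s-\alpha$. On connected self-similar sets we also
show that every non-extremal level set has packing dimension at least $s-\alpha$, and we
find the dimension spectrum of the exceptional levels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The thickness of a compact set can be measured by the level sets of its Baire generic
functions. For continuous functions this is well understood. Kirchheim \cite{Ki} treated
cubes, Balka, Buczolich and Elekes \cite{BBE} described the Hausdorff dimension of the
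level sets by the topological Hausdorff dimension, and Balka \cite{Ba} settled the case
of packing dimension.

Much less is known for H\"older functions. Their generic level sets were first studied by
Buczolich, Maga and V\'ertesy \cite{BMV1,BMV2,BMV3}, and box dimensions were taken up in
\cite{BM24}. The first exact formula for a large class of fractals is the recent theorem
of Buczolich and Maga \cite[Theorem~1.1]{BM26}. It says that almost every non-empty level
set of the generic 1-H\"older-$\alpha$ function on $F$ has upper box dimension
$s-\alpha$, provided that $F$ is a connected self-similar set, $s=\dim_HF>1$, and the
orthogonal parts of the similarities generate a finite group. The last condition comes
from a slicing theorem of Wen and Xi \cite{WX}. We avoid slicing theorems, and this lets
us drop every assumption on $F$ except compactness.

\subsection{The main results}

Let $\Ca(F)$ be the space of functions $f:F\to\R$ with $|f(x)-f(y)|\le|x-y|^\alpha$, with
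the supremum metric. A property is \emph{generic} if it holds on a dense $G_\delta$ subset
of $\Ca(F)$. We write $\lambda$ for Lebesgue outer measure on $\R$ and $\dim_P$ for
packing dimension. Our first theorem needs no condition on rotations, overlaps or
connectedness.

\begin{theorem}\label{thm:ss}
Let $F\subseteq\R^p$ be a self-similar set with more than one point, let $s=\dim_HF$ and
$0<\alpha<1$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item The generic $f\in\Ca(F)$ is injective and $\lambda(f(F))=0$.
\item The generic $f\in\Ca(F)$ has $\lambda(f(F))>0$, and for almost every $r\in f(F)$
\[\dim_Pf^{-1}(r)=\ub f^{-1}(r)=s-\alpha.\]
\end{enumerate}
If $s<1$, then (a) holds. If $F$ is not totally disconnected, then (b) holds. If $F$ is
connected, then (b) holds for $\alpha=1$ as well.
\end{theorem}

This contains \cite[Theorem~1.1]{BM26}, and it answers \cite[Question~6.1]{BM26}, which
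asks about $s<1$.

Without self-similarity the usual dimensions of $F$ do not give the answer. Attach filled
squares $S_i$ with $\sum_i(\operatorname{diam}S_i)^\alpha<1/4$ to a dense set of points of
a unit segment. Every non-empty relatively open subset of the resulting set has
dimension $2$. Yet if the values of $f$ at the ends of the segment differ by more than
$1/2$, then a set of levels of measure at least $1/4$ sees only the segment. Sets of small
Hausdorff content $\Hc$ must therefore be ignored. For $x\in F$, let $\dim_\alpha(F,x)$ be
the infimum of those $s\geq0$ for which the following holds: for every $\eps>0$ and all
small enough $\rho$ there is a set $U$ with
\[\Hc(U)\le\eps\rho^\alpha\quad\text{and}\quad\ub\big(F\cap B(x,\rho)\setminus U\big)\le s.\]
If $F$ is disconnected, boxes have to be counted with weights, which are defined in terms
of H\"older images. This gives the function $\Delta_\alpha:F\to[0,\infty)$ of Definition
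\ref{def:Delta}, which depends only on $F$ and $\alpha$. We write
$\ub(E,x)=\lim_{\rho\to0}\ub(E\cap B(x,\rho))$.

\begin{theorem}\label{thm:main}
Let $F\subseteq\R^p$ be any non-empty compact set and $0<\alpha<1$. For the generic
$f\in\Ca(F)$ and almost every $r\in f(F)$ we have
\[\ub(f^{-1}(r),x)=\Delta_\alpha(x)\quad\text{for every }x\in f^{-1}(r),\]
and consequently $\ub f^{-1}(r)=\max\{\Delta_\alpha(x):x\in f^{-1}(r)\}$. If $F$ is
connected and has more than one point, then $\Delta_\alpha(x)=\dim_\alpha(F,x)-\alpha$.
\end{theorem}

Our last theorem concerns all levels, including the exceptional ones.

\begin{theorem}\label{thm:all}
Let $F\subseteq\R^p$ be a connected compact set with more than one point, which is
self-similar or Ahlfors regular. Let $s=\dim_HF$ and $0<\alpha<1$. The generic
$f\in\Ca(F)$ has the following properties.
\begin{enumerate}[(i)]
\item The level sets of $\min f$ and $\max f$ are singletons, and
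$\dim_Pf^{-1}(r)\ge s-\alpha$ for every $r\in(\min f,\max f)$.
\item For every $u\in[0,1]$, the set
$\{r:\dim_Pf^{-1}(r)=\ub f^{-1}(r)=s-\alpha u\}$ is dense in $f(F)$ and has Hausdorff
dimension $u$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects notation and tools. It ends with the construction that
replaces slicing: for $\alpha<1$, every $\alpha$-Frostman measure on $\R^p$ is sent to
Lebesgue measure on an interval by a H\"older-$\alpha$ function. In Section
\ref{sec:local} we define $\Delta_\alpha$ and prepare the upper bound. Section
\ref{sec:approx} contains the perturbations needed for the lower bounds, and Section
\ref{sec:proofs} proves the three theorems. Section \ref{sec:concl} lists open questions.

The general scheme is that of \cite{BM24,BM26}: find a dense set of functions whose level
sets meet many small boxes, and keep doing so after a small perturbation. The use of
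exceptional sets of small content is modelled on the quasi-topologies of potential theory
\cite{Fu}. Theorem \ref{thm:all}(i) is a H\"older counterpart of results of \cite{Ba}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $F\subseteq\R^p$ is non-empty and compact, and $0<\alpha\le1$ unless we say
otherwise. The class $C_c^\alpha$ is defined like $\Ca$, with constant $c$. Balls
$B(x,\rho)$ are closed and $|A|$ is the diameter of $A$. If $A$ is a ball, cube or
interval, then $TA$ is its concentric dilate by the factor $T$. The closed dyadic cubes of
side $2^{-k}$, $k\in\Z$, form the family $\mathcal D_k$, and $\ell(Q)$ is the side of $Q$.
We put $\Hc(U)=\inf\{\sum_i|U_i|^\alpha:U\subseteq\bigcup_iU_i\}$, so that
$\lambda(f(U\cap F))\le\Hc(U)$ for $f\in\Ca(F)$. A \emph{continuum} is a connected compact
set with more than one point. We set $\ub\emptyset=0$.

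\subsection{Earlier results}

We use the covering theorems, Frostman's lemma and the density theorem as in \cite{Ma},
together with the following facts.

\begin{enumerate}[(T1)]
\item If $E\neq\emptyset$ is compact, then $\ub E=\max_{x\in E}\ub(E,x)$, by finite
stability. If $\ub(E,x)\ge t$ for every $x\in E$, then $\dim_PE\ge t$
\cite[Chapter~3]{Fa}.
\item If $F$ is a continuum, $x\in F$ and $2\rho<|F|$, then $F\cap B(x,\rho)$ contains a
continuum joining $x$ to $\partial B(x,\rho)$ \cite[Chapter~V]{Na}.
\item (Lov\'asz local lemma, \cite[Chapter~5]{AS}.) Suppose that each of finitely many
events has probability at most $q$ and is mutually independent of all but at most $d$ of
the others. If $eq(d+1)\le1$, then with positive probability none of them occurs.
\item (Mass transference principle, \cite{BV}.) Let $0<u<1$, $z_i\in\R$ and $r_i\to0$. If
$\limsup_iB(z_i,r_i^u)$ has full measure in $\R$, then
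$\mathcal H^u(I\cap\limsup_iB(z_i,r_i))=\infty$ for every non-degenerate interval $I$.
\end{enumerate}

A self-similar set $F$ has $\ub F=\dim_HF=s$ \cite{Fa89}, and each $F\cap B(x,\rho)$ with
$x\in F$, $\rho\le1$ contains a similar copy of $F$ of ratio at least $c\rho$, where $c>0$
depends only on $F$. By Frostman's lemma, for each $0<v<s$ there is $C_v\ge1$ such that
every such $F\cap B(x,\rho)$ carries a probability measure $\nu$ with
\begin{equation}\label{eq:frost}
\nu(A)\le C_v(|A|/\rho)^v\quad\text{for all }A.
\end{equation}
If $v\ge\alpha$, then also $\nu(A)\le C_v(|A|/\rho)^\alpha$. Ahlfors $s$-regular sets also
have upper box dimension $s$ and satisfy \eqref{eq:frost}.

\subsection{Further tools}

A function on $F$ is \emph{tame} if it is the restriction of a $C^\infty$ function on
$\R^p$ which is $L$-Lipschitz and $\theta$-H\"older-$\alpha$ for some $L\ge1$, $\theta<1$.

\begin{lemma}\label{lem:tools}
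\begin{enumerate}[(a)]
\item If $A\subseteq F$, $h\in\Ca(A)$, $g\in\Ca(F)$ and $|h-g|\le\eta$ on $A$, then $h$
extends to some $f\in\Ca(F)$ with $\|f-g\|\le\eta$.
\item Tame functions are dense in $\Ca(F)$.
\item For each $\theta<1$ there is $K(\theta)\ge3$, depending also on $\alpha$, with the
following property. Let $A_i\subseteq B(y_i,\rho_i)$, $h_i\in\Ca(A_i)$ and
$|h_i-a_i|\le\rho_i^\alpha$, where $a_i\in\R$. Suppose that for $i\neq j$
\[|y_i-y_j|\ge K(\theta)\max(\rho_i,\rho_j)\quad\text{and}\quad|a_i-a_j|\le\theta|y_i-y_j|^\alpha.\]
Then the $h_i$ together define a function in $\Ca(\bigcup_iA_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), truncate McShane's extension $\inf_{y\in A}(h(y)+|x-y|^\alpha)$ between $g-\eta$
and $g+\eta$. For (b), take a bounded extension to $\R^p$, mollify it, and multiply by
$\theta$. In (c), points of $A_i$ and $A_j$ are at least $(1-2/K)|y_i-y_j|$ apart, and the
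values there differ by at most $(\theta+2K^{-\alpha})|y_i-y_j|^\alpha$. So it suffices that
$\theta+2K^{-\alpha}\le(1-2/K)^\alpha$.
\end{proof}

The next quantity is the size of an image that cannot be destroyed by small perturbations.

\begin{definition}
For a non-empty compact set $A$, let $\omega(A)$ be the supremum of those $c$ for which
$\{h\in\Ca(A):\lambda(h(A))\ge c\}$ has non-empty interior. We call $h\in\Ca(A)$
\emph{stable} if $\lambda(h(A)\setminus h'(A))\to0$ as $h'\to h$ in $\Ca(A)$.
\end{definition}

\begin{lemma}\label{lem:omega}
\begin{enumerate}[(a)]
\item $\omega$ is monotone, and a similarity of ratio $\varrho$ multiplies it by
$\varrho^\alpha$. Also $\omega(A)\le|A|^\alpha$, with equality if $A$ is connected.
\item There is a stable $h\in\Ca(A)$ with $\lambda(h(A))\ge\omega(A)/2$.
\item If $A\subseteq F$, then $\lambda(f(A))\le\omega(A)$ for the generic $f\in\Ca(F)$.
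\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity holds because restriction to a subset is continuous and onto. For connected
$A$, consider the functions near $x\mapsto|x-a|^\alpha$, where $a$ is an endpoint of a
diameter. The rest of (a) is clear.

The set $h'(A)$ lies in the closed $\|h'-h\|$-neighbourhood of the compact set $h(A)$, so
\begin{equation}\label{eq:usc}
\lambda(h'(A)\setminus h(A))\to0\quad\text{as }h'\to h.
\end{equation}
Thus $h\mapsto\lambda(h(A))$ is upper semicontinuous, and its points of continuity are
dense. They are stable by \eqref{eq:usc}, which gives (b). For $c>\omega(A)$ the set
$\{f\in\Ca(F):\lambda(f(A))\ge c\}$ is closed, and by Lemma \ref{lem:tools}(a) it has empty
interior. This gives (c).
\end{proof}

\subsection{Auxiliary functions}

The following lemma implies that, for $\alpha<1$, every compact $E\subseteq\R^p$ with
$\mathcal H^\alpha(E)>0$ has a H\"older-$\alpha$ map onto an interval. Keleti, M\'ath\'e
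and Zindulka \cite{KMZ} obtained such maps for compact metric spaces of dimension greater
than $\alpha$, and at the critical exponent for ultrametric spaces. For $\alpha=1$ the
statement is false, by the example of Vitushkin, Ivanov and Melnikov (see \cite{Ke}). We
need the critical exponent in $\R^p$, and we have not found this case in the literature.

\begin{lemma}\label{lem:straight}
For $0<\alpha<1$ there is $H=H(p,\alpha)\ge1$ with the following property. Let $\mu$ be a
compactly supported Borel measure on $\R^p$, of total mass $M$, with
$\mu(Q)\le\ell(Q)^\alpha$ for all dyadic cubes $Q$. Then there is
$\phi\in C_H^\alpha(\R^p)$ with $\phi_*\mu=\lambda|_{[0,M]}$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $p$. Let $D=D(p,\alpha)$ be large, and let
$b$ be the least power of $2$ with $b^{1-\alpha}\ge D^3$. Put $\delta_k=b^{-k}$,
$w_k=\delta_k^\alpha$ and $G(r)=\min(M,\max(r,0))$. We construct functions
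$\phi_k:\R^p\to[0,M]$ such that
\begin{equation}\label{eq:inv}
\Lip\phi_k\le w_k/\delta_{k+1},\qquad|\mu\{\phi_k\le r\}-G(r)|\le Dw_k\quad(r\in\R).
\end{equation}
Start with $\phi_{k_0}=0$, where $k_0\in\Z$ satisfies $w_{k_0}\ge M$. Given $\phi_k$, we
first spread $\mu$ by a random perturbation, and then compose with a distribution function.

Partition $\R^p$ into half-open dyadic cubes $Q$ of side $\delta_{k+1}$. For the finitely
many $Q$ with $\mu(Q)>0$, let $\zeta_Q$ be independent and uniform on $[0,Dw_k]$, and let
$\chi_Q(x)=\max(0,1-\dist_\infty(x,Q)/\delta_{k+1})$. Put
$\psi=\phi_k+\sum_Q\zeta_Q\chi_Q$. Then
\begin{equation}\label{eq:psi}
0\le\psi-\phi_k\le3^pDw_k,\qquad\Lip\psi\le CDw_k/\delta_{k+1}.
\end{equation}
Let $I_j=[jw_{k+1},(j+1)w_{k+1})$ and $X_j=\mu\{\psi\in I_j\}$. The set $\{\psi\in I_j\}$
lies in $S_j=\{x:\dist(\phi_k(x),I_j)\le3^pDw_k\}$, and $\mu(S_j)\le CDw_k$ by
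\eqref{eq:inv}. For $x\in Q$ we have $\chi_Q(x)=1$, so conditioning on the other variables
gives $\mathbb P(\psi(x)\in I_j)\le w_{k+1}/(Dw_k)$. Hence $\mathbb EX_j\le Cw_{k+1}$.

The variable $\mu(Q\cap\{\psi\in I_j\})/w_{k+1}$ takes values in $[0,1]$ and depends only
on those $\zeta_{Q'}$ for which $Q'$ equals or touches $Q$. Group the cubes by their
position modulo $3$. Then $X_j/w_{k+1}$ is a sum of $3^p$ variables $Z$, each of which is a
sum of independent $[0,1]$-valued variables. Since
$\mathbb Ee^Z\le e^{(e-1)\mathbb EZ}\le C$, we get
\[\mathbb P(X_j>Dw_{k+1})\le Ce^{-D/3^p}.\]
Only finitely many $S_j$ are non-empty. The variable $X_j$ depends only on those $\zeta_Q$
for which $3Q$ meets $S_j$, and $\phi_k$ oscillates by at most $Cw_k$ on $3Q$. So $X_j$ and
$X_{j'}$ have no variable in common if $|j-j'|>CDb^\alpha$. As $b\le2D^{3/(1-\alpha)}$,
(T3) applies when $D$ is large. Fix an outcome with $X_j\le Dw_{k+1}$ for all $j$.

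Let $\Phi(jw_{k+1})=G_j:=\mu\{\psi<jw_{k+1}\}$, let $\Phi$ be affine on each
$\overline{I_j}$, and put $\phi_{k+1}=\Phi\circ\psi$. As $\Phi$ is $D$-Lipschitz, for large
$D$ we have
\[\Lip\phi_{k+1}\le CD^2w_k/\delta_{k+1}\le b^{1-\alpha}w_k/\delta_{k+1}=w_{k+1}/\delta_{k+2}.\]
The set $\{\psi\in I_j\}$ has measure $G_{j+1}-G_j\le Dw_{k+1}$ and is mapped by
$\phi_{k+1}$ into $[G_j,G_{j+1}]$. This gives the second part of \eqref{eq:inv} for $k+1$.

By \eqref{eq:inv} and \eqref{eq:psi}, $\|\Phi-G\|\le CDw_k$. As $G$ is $1$-Lipschitz and
$G\circ\phi_k=\phi_k$, it follows that $\|\phi_{k+1}-\phi_k\|\le CDw_k$. Thus $\phi_k$
converges to some $\phi$, with $\|\phi-\phi_k\|\le C'w_k$ for some $C'=C'(p,\alpha)$, and
$\phi_*\mu=\lambda|_{[0,M]}$ by \eqref{eq:inv}. If $\delta_{k+1}<|x-y|\le\delta_k$ with
$k\ge k_0$, then
\[|\phi(x)-\phi(y)|\le(2C'+b)w_k\le(2C'+b)b^\alpha|x-y|^\alpha.\]
If $|x-y|>\delta_{k_0}$, then $|\phi(x)-\phi(y)|\le M\le|x-y|^\alpha$.
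\end{proof}

\section{A local dimension on compact domains}\label{sec:local}

\begin{definition}\label{def:Delta}
For a dyadic cube $Q$ meeting $F$, let $\omega_Q=\omega(F\cap3Q)$. For $E\subseteq F$,
$W\subseteq\R^p$, $t\ge0$ and $x\in F$, put
\begin{align*}
d(E)&=\limsup_{k\to\infty}\frac1k\log_2^+\sum_{Q\in\mathcal D_k,\ Q\cap E\ne\emptyset}\omega_Q,\\
\kappa_t(W)&=\inf\{\Hc(U):d(F\cap W\setminus U)\le t\},\\
\Delta_\alpha(x)&=\inf\{t\ge0:\kappa_t(B(x,\rho))=o(\rho^\alpha)\text{ as }\rho\to0\}.
\end{align*}
\end{definition}

The set function $d$ is monotone and finitely stable. Hence $\kappa_t$ is monotone and
finitely subadditive. It is non-increasing in $t$, and $\kappa_t\le\Hc$.

Suppose that $F$ is a continuum, or a self-similar set with $\omega(F)>0$. By Lemma
\ref{lem:omega}(a), together with (T2) in the first case, $\omega_Q$ is comparable to
$\ell(Q)^\alpha$ for all small $Q$ meeting $F$. In these cases
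\begin{equation}\label{eq:d}
d(E)=\max(0,\ub E-\alpha).
\end{equation}

The next lemma is a weighted form of \cite[Lemma~3.9]{BM24}.

\begin{lemma}\label{lem:upper}
For the generic $f\in\Ca(F)$ and every $E\subseteq F$, we have
$\ub(f^{-1}(r)\cap E)\le d(E)$ for almost every $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:omega}(c), generically $\lambda(f(F\cap3Q))\le\omega_Q$ for all $Q$. The
number of cubes of $\mathcal D_k$ meeting $f^{-1}(r)\cap E$ is at most
$N_k(r)=\sum_Q\mathbf 1_{f(F\cap Q)}(r)$, where $Q$ runs over the cubes of $\mathcal D_k$
meeting $E$. For $t>d(E)$ the function $\sum_{k\ge1}2^{-kt}N_k$ is integrable, hence finite
almost everywhere.
\end{proof}

For $t\ge0$, $0<c<1$ and $j\ge1$, let
\[A_j(t,c)=\{x\in F:\kappa_t(B(x,\rho))\le c\rho^\alpha\text{ for all }0<\rho<1/j\},\]
and let $P(t,c)=F\setminus\bigcup_jA_j(t,c)$. The sets $A_j(t,c)$ are compact, since
$\kappa_t$ is monotone. If $\Delta_\alpha(x)<t$, then $x\in\bigcup_jA_j(t,1/2)$. If
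$\Delta_\alpha(x)>t$, then $x\in P(t,c)$ for some rational $c$.

\begin{lemma}\label{lem:thin}
\begin{enumerate}[(a)]
\item For every $\eps>0$, $A_j(t,c)$ has an open neighbourhood $W$ with
$\kappa_t(W)<\eps$.
\item $P(t,c)$ is the union of countably many compact sets and an $\Hc$-null set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By subadditivity it suffices to treat a compact $A\subseteq A_j(t,c)$ with $|A|<1/j$.
Let $a$ be the infimum of $\kappa_t(W)$ over open $W\supseteq A$, so $a\le|A|^\alpha$. Let
$\eps>0$ satisfy $a+\eps<j^{-\alpha}$. Take an open $W\supseteq A$ and closed sets $U_i$
with $\sum_i|U_i|^\alpha<a+\eps$ and $d(F\cap W\setminus\bigcup_iU_i)\le t$. Choose $N$
with $\sum_{i>N}|U_i|^\alpha<\eps$. Remove from $W$ those $U_i$, $i\le N$, which miss $A$.
This leaves an open set $W'\supseteq A$. Each of the other $U_i$, $i\le N$, lies in a ball
of radius $|U_i|<1/j$ centred in $A$, so $\kappa_t(U_i)\le c|U_i|^\alpha$. Therefore
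$a\le\kappa_t(W')\le c(a+\eps)+\eps$. Letting $\eps\to0$ gives $a=0$.

(b) Write $P=P(t,c)$. We claim that for open $W$
\begin{equation}\label{eq:weak}
\Hc(P\cap W)\le(3+20/c)\,\kappa_t(W).
\end{equation}
Let $d(F\cap W\setminus\bigcup_iU_i)\le t$, and put $U_i^*=\{y:\dist(y,U_i)\le|U_i|\}$. For
each $x\in P\cap W\setminus\bigcup_iU_i^*$ choose $B_x=B(x,\rho_x)\subseteq W$ with
$\rho_x\le1$ and $\kappa_t(B_x)>c\rho_x^\alpha$. The sets $U_i$ meeting $B_x$ then satisfy
$\sum|U_i|^\alpha>c\rho_x^\alpha$. They lie in $2B_x$, because
$|U_i|<\dist(x,U_i)\le\rho_x$. Select disjoint balls $2B_x$ such that the corresponding
balls $10B_x$ cover $P\cap W\setminus\bigcup_iU_i^*$. For these,
$\sum\rho_x^\alpha\le c^{-1}\sum_i|U_i|^\alpha$. As $|U_i^*|\le3|U_i|$, \eqref{eq:weak}
follows.

By (a) there are open sets $W_j\supseteq A_j(t,c)$ with $\kappa_t(W_j)<\eps2^{-j}$. Then
$E=F\setminus\bigcup_jW_j$ is a compact subset of $P$, and
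$\Hc(P\setminus E)\le(3+20/c)\eps$ by \eqref{eq:weak}. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Approximating tame functions}\label{sec:approx}

For a continuous function $h$ on a $\sigma$-compact set, let $R_n^t(h)$ be the set of those
$r$ for which there is $k\ge n$ such that $h^{-1}(r)$ contains at least $2^{kt}$ points at
mutual distances at least $2^{-k}$. This set is $\sigma$-compact. If
$r\in\bigcap_nR^t_n(h)$, then $\ub h^{-1}(r)\ge t$. We call a ball $B=B(x,\rho)$, $x\in F$,
\emph{$(t,c)$-rich} if for every $n$ the set
\[\{h\in\Ca(F\cap B):\lambda(R_n^t(h))\ge c\rho^\alpha\}\]
has non-empty interior. We first produce rich balls, and then use them to perturb tame
functions.

\begin{lemma}\label{lem:rich}
There is $c_1=c_1(p,\alpha)>0$ with the following property. Let $B=B(x,\rho)$, $x\in F$,
$m>0$ and $0<t'<t$. Suppose that for every $n$ there are a function
$\phi\in C^\alpha_{1/2}(\R^p)$, finitely many cubes $Q\in\bigcup_{k\ge n}\mathcal D_k$
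meeting $F\cap B$, and measures $\mu_Q$ on $Q$, such that $\mu=\sum_Q\mu_Q$ satisfies
\[\mu_Q(Q)\le\ell(Q)^t\omega_Q,\qquad\mu(\R^p)\ge m,\qquad\phi_*\mu\le\lambda.\]
Then $2B$ is $(t',c_1m\rho^{-\alpha})$-rich.
\end{lemma}

\begin{proof}
We may take $n$ as large as we like. In particular $3Q\subseteq2B$ for all our cubes. Put
$q=3\sqrt p$ and $\sigma=(q+1)^{1/\alpha}$, and fix an integer $T\ge1+\sigma K(1/2)$. Let
$y_Q$ be the centre of $Q$.

A \emph{window of level $k$} is an interval $[j2^{-k\alpha},(j+1)2^{-k\alpha})$, $j\in\Z$.
Assign $Q\in\mathcal D_k$ to the window $W$ of level $k$ containing $\phi(y_Q)$. Then
$\phi(Q)\subseteq TW$. Call $W$ \emph{heavy} if its cubes have total mass
$\sum\mu_Q(Q)\ge k^{-2}|W|$. The windows of level $k$ that receive a cube have total length
at most $4\rho^\alpha$. So the cubes in non-heavy windows have total mass at most
$4\rho^\alpha\sum_{k\ge n}k^{-2}\le m/2$. Since $\phi_*\mu\le\lambda$, the union of the
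intervals $TW$ with $W$ heavy has measure at least $m/2$. Select heavy windows such that
the $TW$ are disjoint and $\sum|W|\ge m/(6T)$.

For a selected $W$ of level $k$, group its cubes by position modulo $T$, and keep a class
$\mathcal Q_W$ of largest mass. Then
\begin{equation}\label{eq:many}
\sum_{Q\in\mathcal Q_W}\omega_Q\ge T^{-p}k^{-2}2^{kt}|W|.
\end{equation}
Any two kept cubes satisfy
\begin{equation}\label{eq:sep}
|y_Q-y_{Q'}|\ge(T-1)\max(\ell(Q),\ell(Q')).
\end{equation}
This is clear within one window. For different windows $W,W'$ it follows from
$|y_Q-y_{Q'}|^\alpha\ge2|\phi(y_Q)-\phi(y_{Q'})|\ge(T-1)(|W|+|W'|)$.

For $Q\in\mathcal Q_W$ let $A_Q=F\cap3Q$, and take a stable $h_Q\in\Ca(A_Q)$ with
$\lambda(h_Q(A_Q))\ge\omega_Q/2$. After adding a constant, $0\le h_Q\le q|W|$. Let the
$\tau_Q$ be independent and uniform on $[\inf W-q|W|,\sup W]$. For each $r\in W$,
\[\mathbb P\big(r\in\tau_Q+h_Q(A_Q)\big)=\frac{\lambda(h_Q(A_Q))}{(q+1)|W|}.\]
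By \eqref{eq:many}, the number of $Q\in\mathcal Q_W$ for which this event occurs has mean
$\Sigma\ge8\cdot2^{kt'}$, as $n$ is large. Its variance is at most $\Sigma$, so it is at
least $2^{kt'}$ with probability at least $1/2$. By Fubini's theorem we can fix the
$\tau_Q$ so that a subset of $W$ of measure at least $|W|/2$ is covered at least $2^{kt'}$
times by the sets $\tau_Q+h_Q(A_Q)$, $Q\in\mathcal Q_W$.

We have $A_Q\subseteq B(y_Q,\sigma\ell(Q))$ and
$|\tau_Q+h_Q-\phi(y_Q)|\le(\sigma\ell(Q))^\alpha$. By \eqref{eq:sep} and Lemma
\ref{lem:tools}(c), (a), there is $h\in\Ca(F\cap2B)$ equal to $\tau_Q+h_Q$ on each $A_Q$.
The sets $A_Q$, $Q\in\mathcal Q_W$, are at least $2^{-k}$ apart. By stability,
$\sum_Q\lambda(h(A_Q)\setminus h'(A_Q))\le m/(24T)$ for all $h'$ near $h$. For these $h'$
we get $\lambda(R_n^{t'}(h'))\ge m/(12T)-m/(24T)$. So $c_1=1/(48T)$ works.
\end{proof}

\begin{lemma}\label{lem:kappa}
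Let $\alpha<1$. There is $c_2=c_2(p,\alpha)>0$ such that if $x\in F$, $0<t'<t$ and
$\kappa_t(B(x,\rho))>c\rho^\alpha>0$, then $B(x,2\rho)$ is $(t',c_2c)$-rich.
\end{lemma}

\begin{proof}
Write $B=B(x,\rho)$ and fix $n$. Enumerate the cubes $Q\in\bigcup_{k\ge n}\mathcal D_k$
meeting $F\cap B$. Choose numbers $m_Q\in[0,\ell(Q)^t\omega_Q]$ one after another, each as
large as possible subject to
\[\sum_{Q\subseteq P}m_Q\le\ell(P)^\alpha\quad\text{for all dyadic cubes }P.\]
The sum $M=\sum_Qm_Q$ is finite, as finitely many cubes of $\mathcal D_n$ contain all the
$Q$. Let $U$ be the union of those $P$ for which equality holds in the end. Using the
maximal such $P$, we get $\Hc(U)\le\sqrt p\,M$. If one of our cubes $Q$ is not contained in
$U$, then $\omega_Q=\ell(Q)^{-t}m_Q$. Hence $d(F\cap B\setminus U)\le t$, and so
$\sqrt p\,M>c\rho^\alpha$. Keep finitely many cubes with
$\sum m_Q\ge c\rho^\alpha/\sqrt p$.

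Let $\nu_Q$ be the uniform measure of mass $m_Q$ on $Q$, and $\nu=\sum\nu_Q$. Since
$m_Q\le\ell(Q)^\alpha$, every dyadic $P$ satisfies
\[\nu(P)\le\ell(P)^\alpha+\sum_{Q\supsetneq P}m_Q\frac{\ell(P)^p}{\ell(Q)^p}\le C\ell(P)^\alpha,
\qquad C=\sum_{i\ge0}2^{-i(p-\alpha)}.\]
Lemma \ref{lem:straight}, applied to $\nu/C$, gives a function $\phi_0$. Now apply Lemma
\ref{lem:rich} with $\phi=\phi_0/(2H)$ and $\mu_Q=\nu_Q/(2HC)$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $E\subseteq F$ be compact, $V\supseteq E$ open, $t>0$ and $0<c\le1$. Assume the
following.
\begin{enumerate}
\item[(S)] For every tame $g$, every bounded open interval $I$ and all $K\ge3$, $\eta>0$,
there are finitely many $(t,c)$-rich balls $B_j=B(x_j,\rho_j)\subseteq V$ with
$\rho_j\le\eta$ and $|x_i-x_j|\ge K\max(\rho_i,\rho_j)$ for $i\ne j$, such that the
intervals $J_j=[g(x_j)-2\rho_j^\alpha,g(x_j)+2\rho_j^\alpha]$ are disjoint, lie in $I$, and
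have total length at least $\lambda(g(E)\cap I)/4$.
\end{enumerate}
Then for the generic $f\in\Ca(F)$ and almost every $r\in f(E)$ we have
$\ub(f^{-1}(r)\cap V)\ge t$.

If $\alpha<1$, then (S) holds whenever each point of $E$ is the centre of arbitrarily small
$(t,c)$-rich balls.
\end{lemma}

\begin{proof}
Write $R_n(f)=R_n^t(f|_{F\cap V})$. Fix $n$, $I$ and $\eps>0$. We show that the set of $f$
with
\begin{equation}\label{eq:dens}
\lambda(R_n(f)\cap I)\ge\frac c{16}\lambda(f(E)\cap I)-\eps
\end{equation}
has dense interior. Let $g$ be tame, with H\"older constant $\theta$. By \eqref{eq:usc},
for all small $\eta$ we have $\lambda(f(E)\cap I)\le\lambda(g(E)\cap I)+\eps$ whenever
$\|f-g\|\le3\eta^\alpha$. Apply (S) with $K=K(\theta)$. Choose $h_j$ in the interior of the
set that witnesses the richness of $B_j$ for this $n$. That set is invariant under adding
constants, so we may assume $h_j(x_j)=g(x_j)$. By Lemma \ref{lem:tools}(c), (a), the $h_j$
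have a common extension $f_0\in\Ca(F)$ with $\|f_0-g\|\le2\eta^\alpha$. If $f$ is close
enough to $f_0$, then $R_n^t(f|_{F\cap B_j})$ is a subset of $J_j$ of measure at least
$c|J_j|/4$. Summing over $j$ gives \eqref{eq:dens}.

Hence the generic $f$ satisfies \eqref{eq:dens} with $\eps=0$, for all $n$ and all $I$ with
rational endpoints. Then $f(E)\setminus R_n(f)$ has no density point, so it is null. Thus
almost every $r\in f(E)$ lies in every $R_n(f)$.

For the last statement, let $g$ be $L$-Lipschitz. Consider the rich balls
$B(x,\rho)\subseteq V$ with $x\in E$, $\rho\le\eta$ and $LK\rho\le\rho^\alpha$. The
corresponding intervals which lie in $I$ form a Vitali cover of $g(E)\cap I$. So finitely
many disjoint ones have the required total length. For these,
\[L|x_i-x_j|\ge|g(x_i)-g(x_j)|\ge\max(\rho_i,\rho_j)^\alpha\ge LK\max(\rho_i,\rho_j).\qedhere\]
\end{proof}

To reach every level we need a different perturbation. We say that a continuum
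$\Gamma\subseteq F$ \emph{crosses} $r$ if $r$ is an interior point of $f(\Gamma)$.

\begin{lemma}\label{lem:grid}
Let $F,s,\alpha$ be as in Theorem \ref{thm:all}, and let $n\ge1$ and $0<u\le1$. For all $f$
in a dense open subset of $\Ca(F)$ there is $\xi\in(0,1/n)$ such that the following holds,
with $\delta=(4\xi^{1/u})^{1/\alpha}$. Suppose that $\Gamma\subseteq F$ is a continuum,
\[[r-1/n,r+1/n]\subseteq f(\Gamma)\quad\text{and}\quad\dist(r,\xi\Z)\le\xi^{1/u}.\]
Then the $1/n$-neighbourhood of $\Gamma$ in $F$ contains at least
$\delta^{-(s-\alpha u-1/n)}$ continua crossing $r$, of diameter at most $2\delta$ and at
mutual distances at least $\delta$.
\end{lemma}

\begin{proof}
Let $g$ be tame with constants $L,\theta$, and let $0<\eta<1/(2n)$. Put
$\theta'=(1+\theta)/2$ and $K=K(\theta')$. As $s\ge1$, we can fix $v$ with
$\max(\alpha,s-1/n)<v<s$. We choose $\rho$ small, and then $\xi$ much smaller. Note that
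$\xi\ge\delta^{\alpha u}/4\ge\delta^\alpha/4$.

Let $\{x_i\}$ be a maximal subset of $F$ with mutual distances at least $3\rho$, and let
$\nu_i$ be a measure on $F\cap B(x_i,\rho)$ as in \eqref{eq:frost}. Apply Lemma
\ref{lem:straight} to $\rho^\alpha\nu_i/(C_v\sqrt p)$ and rescale the range. This gives a
function $\phi_i$ which sends $\nu_i$ to the uniform probability measure on
$[g(x_i)-5L\rho,g(x_i)+5L\rho]$ and has H\"older constant
$\gamma=10HLC_v\sqrt p\,\rho^{1-\alpha}$. For $z\in\xi\Z$ with $|z-g(x_i)|\le4L\rho$, the
set
\[\{y\in F\cap B(x_i,\rho):|\phi_i(y)-z|\le\xi/4\}\]
has $\nu_i$-measure $\xi/(20L\rho)$. Let $Y_{i,z}$ be a maximal subset of it with mutual
distances at least $K\delta$. By \eqref{eq:frost}, for small $\xi$,
\[\#Y_{i,z}\ge\frac{\xi}{20LC_v\rho}\Big(\frac{\rho}{2K\delta}\Big)^v\ge\delta^{-(s-\alpha u-1/n)}.\]

Let $y\in Y_{i,z}$ and $y'\in Y_{i',z'}$, where $(i,z)\ne(i',z')$. If $i=i'$, then
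\[\gamma|y-y'|^\alpha\ge|\phi_i(y)-\phi_i(y')|\ge|z-z'|/2\ge\delta^\alpha/8.\]
If $i\ne i'$, then $|y-y'|\ge\rho$, and $|z-g(y)|,|z'-g(y')|\le5L\rho$, so
$|z-z'|\le(\theta+10L\rho^{1-\alpha})|y-y'|^\alpha$. In both cases our choice of $\rho$ and
$\xi$ gives
\[|y-y'|\ge K\delta\quad\text{and}\quad|z-z'|\le\theta'|y-y'|^\alpha.\]

For $y\in Y_{i,z}$, use (T2) to find a continuum $\Gamma_y\subseteq F\cap B(y,\delta)$
joining $y$ to $\partial B(y,\delta)$. On $\Gamma_y$ put
$h_y(x)=z+|x-y|^\alpha-\delta^\alpha/2$. By Lemma \ref{lem:tools}(c), (a), the $h_y$ have a
common extension $f_0\in\Ca(F)$ with $\|f_0-g\|\le5L\rho+2\delta^\alpha\le\eta$. Let
$\|f-f_0\|<\min(\eta,\delta^\alpha/4)$. Then $\Gamma_y$ crosses every $r$ with
$|r-z|\le\delta^\alpha/4=\xi^{1/u}$.

Finally let $\Gamma$ and $r$ be as in the statement, and take $z\in\xi\Z$ with
$|r-z|\le\xi^{1/u}\le\rho$. As $\|f-g\|<1/n$, there is $x\in\Gamma$ with $g(x)=r$. Take
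$x_i$ with $|x-x_i|\le3\rho$. Then $|z-g(x_i)|\le4L\rho$, and the continua $\Gamma_y$,
$y\in Y_{i,z}$, lie within $5\rho<1/n$ of $x$. They have the required properties.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Let $f$ be as in Lemma \ref{lem:upper}. Fix $j$ and a rational $t>0$.
By Lemma \ref{lem:thin}(a) there are open sets $W_i\supseteq A_j(t,1/2)$ and sets
$U_i\subseteq F$ with $\Hc(U_i)<1/i$ and $d(F\cap W_i\setminus U_i)\le t$. For almost every
$r\notin f(U_i)$ we have $\ub(f^{-1}(r)\cap W_i)\le t$. The set $\bigcap_if(U_i)$ is null.
So for almost every $r$ we have $\ub(f^{-1}(r),x)\le t$ at all
$x\in f^{-1}(r)\cap A_j(t,1/2)$. Taking all $j$ and $t$ gives
$\ub(f^{-1}(r),x)\le\Delta_\alpha(x)$ on almost every level set.

\emph{Lower bound.} Fix rationals $0<t'<t$ and $0<c<1$. By Lemma \ref{lem:thin}(b),
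$P(t,c)=Z\cup\bigcup_iE_i$, where $\Hc(Z)=0$ and the $E_i$ are compact. By Lemma
\ref{lem:kappa}, every point of $P(t,c)$ is the centre of arbitrarily small $(t',c')$-rich
balls, where $c'=\min(1,c_2c)$. Apply Lemma \ref{lem:baire} to $E=E_i\cap B$ and
$V=\operatorname{int}2B$, for all $i$ and all balls $B$ with rational centre and radius. As
$f(Z)$ is null, for the generic $f$ and almost every $r$ we get $\ub(f^{-1}(r),x)\ge t'$ at
all $x\in f^{-1}(r)\cap P(t,c)$. Taking all $t',t,c$ gives
$\ub(f^{-1}(r),x)\ge\Delta_\alpha(x)$. The formula for $\ub f^{-1}(r)$ follows from (T1).

If $F$ is a continuum, then \eqref{eq:d} gives
$\Delta_\alpha(x)=\max(0,\dim_\alpha(F,x)-\alpha)$. For small $\rho$ the map
$y\mapsto|y-x|$ sends $F\cap B(x,\rho)$ onto $[0,\rho]$. If $\Hc(U)<\rho^\alpha$, then the
image of $U$ has measure less than $\rho$, so $\ub(F\cap B(x,\rho)\setminus U)\ge1$. Thus
$\dim_\alpha(F,x)\ge1>\alpha$.
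\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss} for $\alpha<1$]
\emph{Suppose that $\omega(F)=0$.} By Lemma \ref{lem:omega}, $F$ is totally disconnected
and the generic $g$ has $\lambda(g(F))=0$. For such a $g$ take an open set $G\supseteq g(F)$
with $\lambda(G)<\eps$, and put $\Phi(r)=\int_0^r\mathbf 1_{\R\setminus G}$. The function
$(1-\eps)\Phi\circ g$ is locally constant, belongs to $C^\alpha_{1-\eps}(F)$, and is close
to $g$. Split $F$ into finitely many disjoint compact sets of diameter less than $1/n$ on
which this function is constant. Change the constants slightly to make them distinct. The
result is still in $\Ca(F)$, and all functions near it have level sets of diameter less
than $1/n$. Hence (a) holds.

\emph{Suppose that $\omega(F)>0$.} Let $g\in\Ca(F)$, and let $A\subseteq F$ be a small
similar copy of $F$. Choose $h$ in the interior of
$\{h\in\Ca(A):\lambda(h(A))\ge\omega(A)/2\}$ which agrees with $g$ at one point. It extends
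to a function within $2|A|^\alpha$ of $g$. Hence $\lambda(f(F))>0$ on a dense open set.
This set contains a tame, hence Lipschitz, function, so $s\ge1$.

By \eqref{eq:d}, $\Delta_\alpha\le s-\alpha$. Let $\alpha<v<s$ and let $\nu$ be as in
\eqref{eq:frost}. If $\Hc(U)<\rho^\alpha/(2C_v)$, then $F\cap B(x,\rho)\setminus U$ has
outer $\nu$-measure at least $1/2$, so its upper box dimension is at least $v$. Thus
$\kappa_t(B(x,\rho))\ge\rho^\alpha/(2C_v)$ for $t<v-\alpha$. It follows that
$\Delta_\alpha\equiv s-\alpha$, and (b) follows from Theorem \ref{thm:main} and (T1).

We have seen that $s<1$ forces $\omega(F)=0$. If $F$ contains a continuum, then
$\omega(F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss} for $\alpha=1$ and connected $F$]
As above, $\lambda(f(F))>0$ generically. The upper bound follows from Lemma \ref{lem:upper}
and \eqref{eq:d}, so we may assume $s>1$. We may also assume that $F$ affinely spans
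$\R^p$. Fix $0<t'<t<v-1<s-1$.

\emph{Step 1. For some $0<c\le1$, all small balls centred in $F$ are $(t',c)$-rich.} Let
$\nu$ be a Frostman measure of exponent $v$ on $F$. It has finite $1$-energy, so by
\cite[Theorem~9.7]{Ma} there is a linear $\phi\in C^1_{1/2}(\R^p)$ such that $\phi_*\nu$
has a density $\vartheta$. Put $d\mu=d\nu/\max(1,\vartheta\circ\phi)$. Then $\mu\neq0$ and
$\phi_*\mu\le\lambda$. Take a similarity $S$ with $S(F)\subseteq F\cap B(x,\rho)$ and ratio
$\varrho$ comparable to $\rho$. The measure $\varrho S_*\mu$ has mass comparable to $\rho$,
and its image under $\varrho\,\phi\circ S^{-1}$ is at most $\lambda$. Split this measure
among the cubes $Q\in\mathcal D_k$. Each part has mass $O(2^{-kv})$, which is at most
$2^{-kt}\omega_Q$ for large $k$. So Lemma \ref{lem:rich} applies.

\emph{Step 2. If $g$ is tame, $E\subseteq F$ is compact, $V\supseteq E$ is open and
$M\ge1$ is an integer, then almost every $r\in g(E)$ has at least $M$ preimages in
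$F\cap V$.} By Sard's theorem we may assume $r=g(x)$ with $x\in E$ and $\nabla g(x)\ne0$.
Let $\rho$ be small and $\delta<1/2$. By \eqref{eq:frost}, $F\cap B(x,\rho/2)$ contains at
least a constant times $\delta^{-v}$ points at mutual distances at least $3\delta\rho$.
Within $\delta\rho$ of each there is a similar copy of $F$ of ratio comparable to
$\delta\rho$, and these copies are disjoint. The set $F$ is connected and has positive
width in every direction, and $\nabla g$ is almost constant on $B(x,\rho)$. So the image of
each copy contains an interval of length $c_x\delta\rho$ inside $[r-\rho,r+\rho]$, where
$c_x>0$ is independent of $\delta$ and $\rho$. As $v>1$, we can fix $\delta$, independently
of $\rho$, so that the middle thirds of these intervals have total length greater than
$2M\rho$. Then $M$ of the middle thirds share a point, and the corresponding intervals
share an interval of length $2c_x\delta\rho/3$. Thus $r$ is not a density point of the
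(Borel) set of levels with fewer than $M$ preimages in $F\cap V$. The claim follows from
the density theorem.

\emph{Step 3. Condition (S) holds for $E$, $V$, $t'$ and $c$.} Fix an integer $M>K$. For
$\gamma>0$, let $T$ be the set of $r\in g(E)\cap I$ with $\dist(r,\partial I)\ge\gamma$
which have $M$ preimages in $F$ at distance at least $\gamma$ from each other and from
$\R^p\setminus V$. By Step 2, $\lambda(T)\ge\frac34\lambda(g(E)\cap I)$ for small $\gamma$.
Take a small $\rho\le\eta$ with $2K\rho<\gamma$, and a maximal set $\{r_j\}\subseteq T$ with
mutual distances at least $5\rho$. The intervals $[r_j-2\rho,r_j+2\rho]$ are disjoint, lie
in $I$, and have total length at least $\frac25\lambda(T)$. Choose $x_j$ successively among
the $M$ preimages of $r_j$, at distance at least $K\rho$ from the earlier $x_i$. This is
possible: $x_i$ excludes at most one candidate, and it can do so only if
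$|r_i-r_j|<K\rho$, which holds for fewer than $M$ indices $i$.

Now apply Lemma \ref{lem:baire} to $E=F\cap B$ and $V=\operatorname{int}2B$ for all
rational balls $B$, and let $t'\to s-1$. Generically, almost every level set has local
upper box dimension at least $s-1$ at each of its points. By (T1), (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $g$ be tame with a maximum at $x_0$. For small $\eps$, the function
$g(x)-\eps|x-x_0|^\alpha$ belongs to $\Ca(F)$ and has a unique maximum. All functions near
it attain their maximum on a set of diameter less than $1/n$. Minima are symmetric. So the
extremal level sets of the generic $f$ are singletons. Fix such an $f$ which also satisfies
Lemma \ref{lem:grid} for all $n$ and all rational $u\in(0,1]$.

Let $u\in[0,1]$, and choose positive rationals $u_n\in[u,1]$ with $u_n\to u$. Let
$\xi_n,\delta_n$ be the numbers given by Lemma \ref{lem:grid} for $n$ and $u_n$. Both tend
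to $0$. Put
\[\Lambda_u=\{r\in(\min f,\max f):\dist(r,\xi_n\Z)\le\xi_n^{1/u_n}\text{ for infinitely many }n\}.\]
We claim that
\begin{equation}\label{eq:pack}
\dim_Pf^{-1}(r)\ge s-\alpha u\quad\text{for every }r\in\Lambda_u.
\end{equation}
Let $E$ be the set of points of $F$ all of whose neighbourhoods contain a continuum
crossing $r$. It is a closed subset of $f^{-1}(r)$. If $\Gamma$ crosses $r$, then Lemma
\ref{lem:grid} applies to $\Gamma$ for infinitely many $n$. It gives arbitrarily small
crossing continua arbitrarily close to $\Gamma$, so $\Gamma$ meets $E$. In particular
$E\ne\emptyset$, as $F$ crosses $r$. An open set meeting $E$ contains a crossing continuum,
together with its $1/n$-neighbourhood for large $n$. So for infinitely many $n$ it contains
at least $\delta_n^{-(s-\alpha u_n-1/n)}$ points of $E$ at mutual distances at least
$\delta_n$. Now (T1) gives \eqref{eq:pack}. Since $\Lambda_1=(\min f,\max f)$, this proves
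(i).

For (ii) we use a standard covering estimate. Divide $\R$ into intervals of length
$2^{-k\alpha}$. For $Q\in\mathcal D_k$, the set $f(F\cap Q)$ meets a bounded number of
them. Since $\ub F=s$, only $O(2^{k(s-t+\eps)})$ of these intervals contain a level whose
level set meets at least $2^{kt}$ cubes of $\mathcal D_k$. It follows that
\begin{equation}\label{eq:spec}
\dim_H\{r:\ub f^{-1}(r)>t\}\le(s-t)/\alpha\qquad(0\le t<s).
\end{equation}
So the set in (ii) has dimension at most $u$. For $u>0$, \eqref{eq:spec} also shows that
$\{r:\ub f^{-1}(r)>s-\alpha u\}$ is a countable union of sets of dimension less than $u$,
so it is $\mathcal H^u$-null.

On the other hand, for $u>0$ the set $\Lambda_u$ has positive $\mathcal H^u$ measure in
every non-degenerate subinterval of $f(F)$. This is clear for $u=1$. For $u<1$, apply (T4)
to the intervals $B(z,\xi_n^{1/u})$, $z\in\xi_n\Z\cap[-n,n]$, and use
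$\xi_n^{1/u}\le\xi_n^{1/u_n}$. With \eqref{eq:pack} this proves (ii) for $u>0$. Finally,
$\Lambda_0$ contains a dense $G_\delta$ subset of $f(F)$, and its level sets have packing
and upper box dimension $s$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our methods say nothing new about the Hausdorff or lower box dimension of generic level
sets. They also leave the following questions open.

\begin{question}
Can a totally disconnected self-similar set satisfy alternative (b) of Theorem
\ref{thm:ss} for some $\alpha<1$?
\end{question}

\begin{question}
What replaces Theorem \ref{thm:main} for $\alpha=1$, where Lemma \ref{lem:straight} fails?
\end{question}

\begin{question}
What is the packing dimension of almost every generic level set when $\Delta_\alpha$ is
not constant?
\end{question}

\end{document}
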